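\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}

\def\bA{{\mathbb A}}
\def\bC{{\mathbb C}}
\def\bF{{\mathbb F}}
\def\bG{{\mathbb G}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cX{{\mathcal X}}
\def\fS{{\mathfrak S}}
\def\fm{{\mathfrak m}}
\def\rH{{\mathrm H}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\Pic{\mathrm{Pic}}
\def\Spec{\mathrm{Spec}}

\title[Function fields over valued fields]{Hilbert's tenth problem for function fields over algebraically closed valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

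\begin{abstract}
Fix an algebraically closed field $k$ of characteristic zero and a valuation ring $\cO\subsetneq k$ of $k$. We show that Hilbert's tenth problem for $k(t)$, and for the function field of any curve over $k$, is undecidable once some of the unknowns may be required to lie in $\cO$. We interpret the field $\bQ$ in the value group, using torsors under abelian surfaces and degenerate curves of genus two with isogenous Jacobians, and then apply the recent solution of Hilbert's tenth problem over $\bQ$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be the function field of a curve over an algebraically closed field $k$ of characteristic zero, for instance $F=\bC(t)$. It is not known whether an algorithm can decide which varieties over $F$ have rational points, or even whether the first-order theory of $F$ is decidable \cite{Sca,DF}. Neighboring fields are better understood. Hilbert's tenth problem is undecidable over $\bR(t)$ \cite{Den}, over function fields of complex varieties of dimension at least two \cite{KR92,Eis}, and over function fields with $p$-adic fields of constants, for $p$ odd \cite{KR95,MB}. These proofs use anisotropic quadratic forms to control the zeros and poles of functions. Over $F$, Tsen's theorem takes this tool away, and work of Koll\'ar \cite{Kol} suggests that it has no Diophantine substitute.

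In this paper, we allow one extra condition, which concerns only the constants. Let $\cO\subsetneq k$ be a valuation ring of $k$, such as the closed unit disc in $\bC_p$. The valued field $(k,\cO)$ is decidable \cite{ARob}, and membership in $\cO$ makes no reference to the zeros or poles of a function. Nevertheless, our main result (Theorem~\ref{thm:main}) is that \emph{the field $\bQ$ has a Diophantine interpretation in the pair $(F,\cO)$}, for every $F$ and every $\cO$. The first-order theory of $(F,\cO)$ is therefore undecidable. By the negative solution of Hilbert's tenth problem over $\bQ$ \cite{OAI,BB}, so is the solvability of polynomial equations over $F$ with some unknowns restricted to $\cO$. It follows that Hilbert's tenth problem is undecidable for $F$ with any nontrivial valuation (Corollary~\ref{coro:valued}). We do not know how to dispense with $\cO$, and the problem for the pure field $\bC(t)$ remains open.

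The proof has three ingredients:
\begin{itemize}
\item the metric graphs of the totally degenerate curves of genus two whose Jacobians lie in a fixed isogeny class;
\item principal homogeneous spaces of order two, which make this isogeny class Diophantine in $F$;
\item an elliptic curve of rank zero, which turns a condition on square classes into an equation.
\end{itemize}

The closest earlier undecidability theorem is due to Moret-Bailly \cite{MB}, who extended the method of Denef \cite{Den} to the local ring of a point on the curve, that is, to valuations of $F$ that are trivial on $k$. The structure that $F$ induces on its constants has been studied through isogenies of elliptic curves \cite{Dur,Sca}. Scanlon \cite{Sca} showed that the resulting predicate for CM points does not make $\bC$ undecidable. Dembner--Franklin \cite{DF} and Conant--Freitag--Terry--Ye \cite{CFTY} recently proved that $\bC(t)$ has the strict order property. Our torsors are two-dimensional versions of the ones used in \cite{CFTY} to detect marked isogenies. Passing to genus two is what produces a nonlinear condition on the value group.

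Section~\ref{sect:dio} fixes the notation and recalls the twisting construction. Section~\ref{sect:curves} provides coordinates on degenerate curves of genus two, valid in all residue characteristics. In Section~\ref{sect:iso} we compute the valuations of these coordinates along an isogeny class, and in Section~\ref{sect:phs} we show that the class is Diophantine. Multiplication is recovered in Section~\ref{sect:arith}. The main theorem and its consequences are in Section~\ref{sect:app}.

\section{Diophantine sets and twists}
\label{sect:dio}

Throughout, $k$ is algebraically closed of characteristic zero and $v$ is a nontrivial valuation on $k$, of arbitrary rank, with valuation ring $\cO$.

\subsection{Subfields of constants}
If the residue characteristic is $p>0$, put $\pi=p$ and $k_1=\bQ$. Otherwise $v$ is trivial on $\overline{\bQ}$. In that case, choose $\pi\in k^\times$ with $v(\pi)>0$, necessarily transcendental, and put $k_1=\bQ(\pi)$. In both cases $v$ restricts to the $\pi$-adic valuation of $k_1$.

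The value group of $k$ is divisible, and we embed $\bQ$ in it by setting $v(\pi)=1$. Let $k_0$ be the algebraic closure of $k_1$ in $k$, so that $v(k_0^\times)=\bQ$. The completion $\Omega$ of $k_0$ is an algebraically closed field with a valuation of rank one, also written $v$.

\subsection{Diophantine sets}
Let $F$ be a field containing $k(t)$. An \emph{$\cO$-system} is a finite system of polynomial equations with coefficients in $\bZ[\pi,t]$, together with a list of unknowns that are required to lie in $\cO$. The other unknowns range over $F$. A subset of $F^n$ is \emph{$\cO$-Diophantine} if it is a finite union of projections of solution sets of $\cO$-systems.

These sets are closed under finite unions, finite intersections, and projections. If $\cX\to\bA^n$ is a morphism of schemes of finite type over $k_1(t)$, then the image of $\cX(F)$ is $\cO$-Diophantine, as one sees from a finite affine cover of $\cX$.

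\subsection{Twisting}
\label{subsect:twist}
Let a finite group $G$ act on an abelian variety $A$ over $k$, not necessarily fixing the origin, and let $D\to\bP^1$ be a connected Galois cover with group $G$. The generic fiber $X$ of
$$
(A\times D)/G\to\bP^1
$$
is a principal homogeneous space under the twist of $A$ by the linear part of the action. Its $k(t)$-points are the $G$-equivariant morphisms $D\to A$. If $G$ has no fixed point on $A$, then every such morphism is nonconstant. This relation between fixed points and rational points is used in \cite[\S 7.2]{HT}.

\section{Degenerate curves of genus two}
\label{sect:curves}

Write $\Theta$ for the stable curve consisting of two smooth rational components meeting in three nodes. Recall that a node of a stable model over a valuation ring has \emph{thickness} $v(r)$ if the model is \'etale locally given by $XY=r$.

\subsection{A versal family}
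Realize $\bP^1$ as the line $u_1+u_2+u_3=0$ in $\bP^2$. For $a=(a_1,a_2,a_3)$, let $C_a$ be the double cover of this line given by
\begin{equation}\label{eq:family}
y^2+u_1u_2u_3\,y=a_1u_2^3u_3^3+a_2u_3^3u_1^3+a_3u_1^3u_2^3,
\end{equation}
where $y$ has weight three. These curves form a proper flat family of arithmetic genus two over $\bA^3_\bZ$. In every characteristic, the fiber over $a=0$ is $\Theta$, with nodes $P_i=\{u_i=y=0\}$.

\begin{prop}\label{prop:family}
The family is stable over an open neighborhood $U\subset\bA^3_\bZ$ of the zero section, and $U$ may be chosen so that $U\to\overline{\cM}_2$ is \'etale. Let $L$ be an algebraically closed valued field, with valuation ring $\cO_L$ and maximal ideal $\fm$.
\begin{enumerate}
\item If $a_1,a_2,a_3\in\fm$, then $a\in U(\cO_L)$. If moreover $C_a$ is smooth over $L$, then its stable reduction is $\Theta$, with thicknesses $v(a_1),v(a_2),v(a_3)$.
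\item Every smooth curve over $L$ with stable reduction $\Theta$ and thicknesses $\ell_1,\ell_2,\ell_3$ is isomorphic to some $C_a$ with $v(a_i)=\ell_i$.
\end{enumerate}
\end{prop}

\begin{proof}
Stability is an open condition. Near $P_1$, set $(u_1,u_2,u_3)=(x,1,-1-x)$. The equation becomes $\Phi=0$, with
$$
\Phi=y^2-x(1+x)y+a_1(1+x)^3+x^3\bigl(a_2(1+x)^3-a_3\bigr).
$$
We compute in the local ring of the relative singular scheme $\{\Phi=\Phi_x=\Phi_y=0\}$ at $P_1$, over any point of the zero section. The equation $\Phi_y=0$ gives $x\in(y)$. Then $\Phi_x=0$ gives $y\in(a_1,y^2)$, and hence $y\in(a_1)$. Finally, $\Phi=0$ gives $a_1\in(a_1^2)$, so $a_1=0$. Thus the singular scheme is $\{x=y=a_1=0\}$ near $P_1$, and $a_1$ is the smoothing parameter of this node, up to a unit.

The family is symmetric under simultaneous permutations of the $u_i$ and $a_i$, so the same holds at $P_2$ and $P_3$. The stack $\overline{\cM}_2$ is smooth over $\bZ$ of relative dimension three, and the three smoothing parameters are formal coordinates at $\Theta$ \cite[\S 1]{DM}. The classifying morphism is therefore \'etale along the zero section. This gives $U$.

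In (1), the closed point of $\Spec(\cO_L)$ maps to the zero section, so $a\in U(\cO_L)$, and the thicknesses have just been computed. In (2), the stable model defines a morphism $\Spec(\cO_L)\to\overline{\cM}_2$ whose closed point lifts to the zero section of $U$. Since $\cO_L$ is henselian and $U\to\overline{\cM}_2$ is \'etale, the whole morphism lifts. A permutation puts the coordinates in the required order.
\end{proof}

\subsection{Lattices of cycles}
Give each edge of the dual graph $\Gamma$ of a stable reduction the thickness of its node as length. The lattice $\rH_1(\Gamma,\bZ)$ then carries the \emph{length form}, which takes the cycle $\sum x_ee$ to $\sum\ell(e)x_e^2$. For $\Theta$, this is
$$
Q_\ell(x)=\ell_1x_1^2+\ell_2x_2^2+\ell_3x_3^2\quad\text{on}\quad
\Lambda=\{x\in\bZ^3:x_1+x_2+x_3=0\}.
$$
We use the same notation for the associated bilinear form. Its determinant is
$$
\Delta(\ell)=\ell_1\ell_2+\ell_2\ell_3+\ell_3\ell_1.
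$$
There are two other stable graphs of genus two with first Betti number two, the dumbbell and the figure eight. Their length forms are diagonal, so they are of the form $Q_\ell$ with one $\ell_i$ equal to zero. The next fact is classical.

\begin{lemm}\label{lemm:selling}
For $\ell_1,\ell_2,\ell_3\ge0$, the isometry class of $(\Lambda,Q_\ell)$ determines $\ell$ up to permutation.
\end{lemm}

\begin{proof}
In each nonzero class of $\Lambda/2\Lambda$, exactly two coordinates are odd. The minima of $Q_\ell$ on these three classes are thus $\ell_1+\ell_2$, $\ell_2+\ell_3$, and $\ell_3+\ell_1$.
\end{proof}

\subsection{A reference curve}

\begin{prop}\label{prop:reference}
There is a separable sextic $f\in\bZ[\pi][x]$ such that the curve $B$ given by $z^2=f(x)$ has stable reduction $\Theta$ with thicknesses $(1,1,1)$, and its Jacobian has geometric endomorphism ring $\bZ$.
\end{prop}

\begin{proof}
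Let $r\in\bZ[x]$ be a sextic such that $r(0)$, $r(-1)$, and the leading coefficient are units for $v$. The model
$$
y^2+x(x+1)y=\pi r(x)
$$
over the valuation ring of $k_1$ has special fiber $\Theta$ and is regular at the three nodes, so the thicknesses are $1$. Completing the square gives $z^2=f(x)$ with
$$
f=x^2(x+1)^2+4\pi r(x).
$$
By a theorem of Zarhin \cite{Zar}, if a polynomial $f$ of degree $n\ge5$ over a field of characteristic zero has Galois group $\fS_n$, then the Jacobian of $z^2=f(x)$ has geometric endomorphism ring $\bZ$. It remains to choose $r$ so that the Galois group over $k_1$ is $\fS_6$.

Suppose that $\pi=p$. By the Chinese remainder theorem, we can choose $r\equiv x^6+x^3+1\pmod p$ such that, modulo three other large primes, $f$ is a squarefree sextic with factorization types $(6)$, $(5,1)$, and $(2,1,1,1,1)$. The Galois group is then doubly transitive and contains a transposition, so it is $\fS_6$.

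If $\pi$ is transcendental, take the polynomial $r$ chosen for $p=3$. The three integers in question are nonzero, hence units for $v$. The Galois group over $\bQ(\pi)$ contains that of the specialization $\pi=3$.
\end{proof}

We fix $f$ and $B$ for the rest of the paper. Note that $J(B)$ is simple.

\section{Isogenies and binary forms}
\label{sect:iso}

\subsection{Uniformization}
We recall the standard description of totally degenerate abelian varieties over $\Omega$; see \cite{BL} and \cite[Ch.~6]{FvdP}, and \cite{MD,BR} for Jacobians. A \emph{period lattice} is a pair $(M,q)$, where $M$ is a free abelian group of finite rank and $q:M\times M\to\Omega^\times$ is symmetric and bimultiplicative, with $v\circ q$ positive definite.
\begin{itemize}
\item[(U1)] The analytic torus $A(M,q)=\Hom(M,\bG_m)/M$ is a principally polarized abelian variety.
\item[(U2)] Homomorphisms $A(M,q)\to A(M',q')$ correspond, compatibly with sums and composition, to pairs of homomorphisms $\alpha:M\to M'$ and $\beta:M'\to M$ with
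$$
q'(\alpha x,y)=q(x,\beta y),\qquad x\in M,\ y\in M'.
$$
Under the principal polarizations, the dual homomorphism corresponds to $(\beta,\alpha)$.
\item[(U3)] The Jacobian of a curve of genus $g\ge2$ is an analytic torus if and only if the dual graph $\Gamma$ of its stable reduction has first Betti number $g$. In this case the polarized Jacobian is $A(\rH_1(\Gamma,\bZ),q)$, where $v\circ q$ is the length form.
\end{itemize}
By (U2), the polarized variety $A(M,q)$ determines $(M,v\circ q)$ up to isometry.

\subsection{Valuations along an isogeny class}
Define
\begin{align*}
I&=\{a\in k^3: a_i\in\pi\cO,\ C_a\text{ is smooth, and }J(C_a)\text{ is isogenous to }J(B)\},\\
T&=\{\ell\in\bQ^3:\ell_i\ge1\text{ and }\Delta(\ell)\in3\cdot(\bQ^{\times})^2\}.
\end{align*}

\begin{lemm}\label{lemm:algebraic}
Let $L$ be $k$ or $\Omega$, and let $a\in L^3$ have coordinates of positive valuation. Suppose that $C_a$ is smooth and that $J(C_a)$ is isogenous to $J(B)$ over $L$. Then $a\in k_0^3$, and the isogeny is defined over $k_0$.
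\end{lemm}

\begin{proof}
Finite subgroups of abelian varieties, and homomorphisms between abelian varieties, do not change under extensions of algebraically closed fields of characteristic zero. Thus $J(C_a)$ and its polarization descend to $k_0$. By the Torelli theorem, the moduli point of $C_a$ is defined over $k_0$. We have $a\in U(L)$, and $U$ is quasi-finite over the coarse moduli space by Proposition~\ref{prop:family}. Hence $a\in k_0^3$, and the isogeny descends as well.
\end{proof}

\begin{prop}\label{prop:tropical}
The map $a\mapsto(v(a_1),v(a_2),v(a_3))$ takes $I$ onto $T$.
\end{prop}

\begin{proof}
By (U3), we have $J(B)=A(\Lambda,q_0)$ over $\Omega$, where $Q_0=v\circ q_0$ equals $Q_{(1,1,1)}$ and has determinant $3$.

Let $a\in I$ and put $\ell_i=v(a_i)$. By Lemma~\ref{lemm:algebraic}, the $\ell_i$ are rational and we may work over $\Omega$. Proposition~\ref{prop:family} and (U3) give $J(C_a)=A(\Lambda,q)$ with $v\circ q=Q_\ell$. Let $(\alpha,\beta)$ represent an isogeny $J(B)\to J(C_a)$. Composing it with its dual gives a nonzero element $n\in\End(J(B))=\bZ$, so $\beta\alpha=n$. By (U2),
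$$
Q_\ell(\alpha x,\alpha y)=Q_0(x,\beta\alpha y)=nQ_0(x,y).
$$
Since the rank is two, taking determinants gives
$$
\det(\alpha)^2\,\Delta(\ell)=3n^2.
$$
Therefore $\ell\in T$.

Conversely, let $\ell\in T$. A positive definite binary form over $\bQ$ of determinant $d$ is rationally equivalent to $c(x^2+dy^2)$ for some $c>0$. Hence $Q_\ell$ and $Q_0$ are similar over $\bQ$. After clearing denominators, we obtain an injection $\theta:\Lambda\to\Lambda$ and positive integers $m,n$ with
$$
mQ_\ell(x,y)=nQ_0(\theta x,\theta y).
$$
By extracting $m$-th roots on a basis, choose a symmetric bimultiplicative pairing $q$ such that
$$
q(x,y)^m=q_0(\theta x,\theta y)^n.
$$
Then $v\circ q=Q_\ell$. Let $\theta'$ be the adjugate of $\theta$, so that $\theta\theta'=\theta'\theta=N$ with $N=\det(\theta)\neq0$. We have
$$
q(x,m\theta'y)=q_0(\theta x,Ny)^n=q_0(nN\theta x,y).
$$
Thus $(\alpha,\beta)=(nN\theta,m\theta')$ defines a homomorphism $A(\Lambda,q)\to J(B)$. It is an isogeny, because $\beta\alpha=mnN^2$.

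In particular, the principally polarized surface $A(\Lambda,q)$ is simple, so it is the polarized Jacobian of a smooth curve $C$ of genus two \cite{Weil}. By (U3), the stable graph of $C$ has first Betti number two and length form isometric to $Q_\ell$. All the $\ell_i$ are positive, so Lemma~\ref{lemm:selling} shows that the stable reduction is $\Theta$, with thicknesses $\ell_1,\ell_2,\ell_3$. Proposition~\ref{prop:family} gives $C\simeq C_a$ with $a\in\Omega^3$ and $v(a_i)=\ell_i\ge1$. By Lemma~\ref{lemm:algebraic}, we have $a\in k_0^3$ and $a\in I$.
\end{proof}

\begin{rema}
In genus one, the valuations of the periods of the curves isogenous to a Tate curve over $k_0$ fill out $\bQ_{>0}$, and no condition remains. The same happens in genus two if $J(B)$ is replaced by the square of a Tate curve. This is why we require $\End(J(B))=\bZ$.
\end{rema}

\section{Principal homogeneous spaces}
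\label{sect:phs}

In this section, $F$ is an algebraic extension of $k(t)$ all of whose finite subextensions have odd degree. This covers the function field of every curve over $k$: by Riemann--Roch, the curve carries a function $t$ of odd degree.

One could try to detect isogenies $J(B)\to J(C_a)$ by points of infinite order on a quadratic twist of $J(C_a)$. Over $F$, such points may also come from other factors of the Jacobian of a covering curve. We avoid this by using torsors of order two, which cannot acquire their first point in an extension of odd degree.

Let $G=\langle\sigma,\epsilon\rangle\simeq(\bZ/2\bZ)^2$. Consider triples $s=(a,\eta,g)$, where
\begin{itemize}
\item $C_a$ is smooth, with Jacobian $J$;
\item $\eta\in\Pic^0(J)$ is a point of order two;
\item $g$ is a monic quadratic factor of $f$.
\end{itemize}
The point $\eta$ defines an isogeny $A\to J$ of degree two, with kernel $\{0,\tau\}$. Let $G$ act on $A$ by
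$$
\sigma(x)=-x,\qquad\epsilon(x)=x+\tau.
$$
Let $D_g$ be the curve with function field
$$
k(t)\bigl(\sqrt{g(t)},\sqrt{f(t)/g(t)}\bigr).
$$
Here $\sigma$ changes the sign of the first square root only, and $\epsilon$ changes both signs. Then $D_g/\langle\epsilon\rangle=B$, and the fifteen curves $D_g$ are the connected \'etale double covers of $B$. Write $X_s$ for the twist of $A$ by $D_g$, as in Section~\ref{subsect:twist}.

\begin{prop}\label{prop:torsor}
Let $a\in k^3$ be such that $C_a$ is smooth. Then $J(C_a)$ is isogenous to $J(B)$ if and only if $X_s(F)\neq\emptyset$ for some triple $s=(a,\eta,g)$.
\end{prop}

\begin{proof}
The class of the torsor $X_s$ comes from $\rH^1(k(t),\{0,\tau\})$, so it is killed by two. If $X_s(F)\neq\emptyset$, then it is also killed by an odd integer, by restriction and corestriction. Hence $X_s$ has a $k(t)$-point, that is, there is an equivariant morphism $D_g\to A$. This morphism is nonconstant, because $\epsilon$ has no fixed point on $A$. Passing to quotients by $\epsilon$, we obtain a nonconstant morphism $B\to J$, and hence a nonzero homomorphism $J(B)\to J$. It is an isogeny, since $J(B)$ is simple and both varieties are surfaces.

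For the converse, let $\varphi:J(B)\to J$ be an isogeny of least degree. Neither $\varphi$ nor its dual is divisible by two, so there is a point $\eta\in\Pic^0(J)$ of order two with $\varphi^*\eta\neq0$. Let $A\to J$ be the corresponding isogeny. Embed $B$ in $J(B)$ using a Weierstrass point, so that $-1$ induces the hyperelliptic involution $\iota$. The restriction $\Pic^0(J(B))\to\Pic^0(B)$ is an isomorphism, so
$$
D=B\times_JA
$$
is a connected \'etale double cover of $B$. Thus $D=D_g$ for some $g$.

The projection $\psi:D\to A$ satisfies $\psi\circ\epsilon=\psi+\tau$. The involution $(\iota,-1)$ of $D$ lifts $\iota$, so it equals $\sigma$ or $\sigma\epsilon$. In the first case $\psi$ is equivariant. In the second case $\psi\circ\sigma=-\psi+\tau$, and $\psi+e$ is equivariant for any $e\in A(k)$ with $2e=\tau$. In both cases $X_s(k(t))\neq\emptyset$.
\end{proof}

\begin{coro}\label{coro:dio}
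The set $I\subset F^3$ is $\cO$-Diophantine.
\end{coro}

\begin{proof}
The triples $s$ are parametrized by a $k_1$-scheme $S$, finite \'etale over the open subset of $\bA^3_{k_1}$ where $C_a$ is smooth. The surfaces $A$ form a projective abelian scheme over $S$ with an action of $G$. The square roots of $g(t)$ and $f(t)/g(t)$ define a $G$-torsor over $S_{k_1(t)}$. Twisting gives a scheme $\cX$ of finite type over $k_1(t)$, with morphisms
$$
\cX\to S_{k_1(t)}\to\bA^3_{k_1(t)},
$$
whose fiber over $s\in S(k)$ is $X_s$. Since $k$ is algebraically closed, every $F$-point of $S$ lying over $k^3$ is a $k$-point. By Proposition~\ref{prop:torsor}, $I$ consists of the points in the image of $\cX(F)\to F^3$ whose coordinates lie in $\pi\cO$.
\end{proof}

\section{Reduction to the rational numbers}
\label{sect:arith}

We now recover multiplication on $\bQ$ from addition and the relation $T$. As in B\"uchi's problem (see \cite{Voj}), the idea is to force an equation by requiring several shifts of one quantity to be squares. Here all the shifts can be taken to be constants, so we only need the rational points of a single curve.

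\begin{lemm}\label{lemm:squares}
Let $\rho\in\bQ$. Then $\rho$, $\rho+5$, and $\rho+32$ are all nonzero squares if and only if $\rho=4$.
\end{lemm}

\begin{proof}
For $\rho=4$ the three numbers are $4,9,36$. The elliptic curve
$$
E:\quad y^2=x(x+5)(x+32)
$$
is the curve 30A2 of \cite{Cre}, and has rank zero. Its two-torsion is rational, and $P=(4,36)$ has order three. The torsion subgroup injects into $E(\bF_7)$, which has at most $13$ points. Therefore
$$
E(\bQ)\simeq\bZ/2\bZ\times\bZ/6\bZ,\qquad 2E(\bQ)=\{0,\pm P\}.
$$
If the three numbers are nonzero squares, then $\rho$ is the abscissa of a point of $2E(\bQ)$ \cite[Prop.~X.1.4]{Sil}, so $\rho=4$.
\end{proof}

\begin{prop}\label{prop:mult}
The graph of multiplication on $\bQ$ is a projection of a subset of some $\bQ^N$ defined by finitely many linear equations with integer coefficients and finitely many conditions of the form $(x_i,x_j,x_l)\in T$.
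\end{prop}

\begin{proof}
Let $H(x,y)$ be the relation
\begin{equation}\label{eq:hyperbola}
\Bigl(x+1,\ x-1,\ \frac{47x+y}{2}+6ex\Bigr)\in T\qquad\text{for }e=0,5,32.
\end{equation}
After introducing auxiliary variables, it has the required form. We claim that $H(x,y)$ holds if and only if $x\ge2$ and $xy=1$. The value of $\Delta$ on the triple in (\ref{eq:hyperbola}) is
$$
\Delta_e=(x^2-1)+2x\Bigl(\frac{47x+y}{2}+6ex\Bigr)=12x^2(4+e)+xy-1.
$$
If $x\ge2$ and $xy=1$, then all the coordinates are at least $1$ and $\Delta_e=3(2x)^2(4+e)$, so $H(x,y)$ holds. Conversely, suppose that $H(x,y)$ holds. Then $x-1\ge1$, and the three numbers
$$
\frac{\Delta_e}{3(2x)^2}=\rho+e,\qquad\text{where }\rho=4+\frac{xy-1}{12x^2},
$$
are nonzero squares. Lemma~\ref{lemm:squares} gives $xy=1$, proving the claim.

Since $1/x-1/(x+1)=1/(x^2+x)$, the condition that $x\ge2$ and $z=x^2$ is equivalent to
$$
\exists\,y,y':\qquad H(x,y),\quad H(x+1,y'),\quad H(z+x,y-y').
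$$
The identity $2xy=(x+y)^2-x^2-y^2$ now defines the product of two rational numbers that are at least $2$. Every rational number is a difference of two such numbers, so distributivity defines all products.
\end{proof}

\section{Applications to decision problems}
\label{sect:app}

\subsection{Statement and proof of the main theorem}
We use two results about the field $\bQ$.
\begin{itemize}
\item The ring $\bZ$ is first-order definable in $\bQ$ \cite{JRob}.
\item No algorithm decides whether a polynomial with integer coefficients, in an arbitrary number of variables, has a rational zero \cite{OAI}. See also \cite{BB}, which gives a Diophantine definition of $\bZ$ in $\bQ$.
\end{itemize}
The second result is contained in recent preprints. It is needed only for part (3) below and the corollaries.

\begin{theo}\label{thm:main}
Let $k$ be an algebraically closed field of characteristic zero and $\cO\subsetneq k$ a valuation ring of $k$. Let $F$ be the function field of a curve over $k$, with $t\in F$ of odd degree, or more generally any union of extensions of $k(t)$ of odd degree. Put
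$$
R=\{x\in k^\times:v(x)\in\bQ\}.
$$
\begin{enumerate}
\item The set $R$ is $\cO$-Diophantine, and so are the preimages under $v:R\to\bQ$ of the graphs of equality, addition, and multiplication.
\item The first-order theory of the field $F$ with a predicate for $\cO$ is undecidable.
\item No algorithm decides whether an $\cO$-system has a solution in $F$.
\end{enumerate}
In positive residue characteristic, all the equations involved have coefficients in $\bZ[t]$.
\end{theo}

\begin{proof}
The group $\cO^\times$ is $\cO$-Diophantine, being defined by $uu'=1$ with $u,u'\in\cO$. For every rational $c\ge1$ we have $(c,c,c)\in T$. Proposition~\ref{prop:tropical} therefore gives
$$
R=\{x\in F:\ xa_1'=ua_1\text{ for some }a,a'\in I\text{ and }u\in\cO^\times\},
$$
which is $\cO$-Diophantine by Corollary~\ref{coro:dio}.

For $x_1,\dots,x_n\in R$ and integers $m_i$, the linear equation $\sum_{i\ge1} m_iv(x_i)=m_0$ is equivalent to $\prod x_i^{m_i}\in\pi^{m_0}\cO^\times$. This is $\cO$-Diophantine after clearing denominators. By Proposition~\ref{prop:tropical} again,
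$$
(v(x_1),v(x_2),v(x_3))\in T\iff x_i=u_ia_i\ \text{ for some }a\in I\text{ and }u_1,u_2,u_3\in\cO^\times.
$$
Since $v:R\to\bQ$ is surjective, Proposition~\ref{prop:mult} now proves (1).

Together with \cite{JRob}, this interprets the ring $\bZ$ in $(F,\cO)$, with parameters $\pi$ and $t$. A structure that interprets $\bZ$ with parameters has an undecidable theory \cite{TMR}, which proves (2).

By (1), we can effectively attach to any polynomial equation over $\bQ$ a finite list of $\cO$-systems, such that the equation has a rational solution if and only if one of the systems has a solution in $F$. This proves (3).
\end{proof}

\subsection{Valued function fields}

\begin{coro}\label{coro:valued}
Let $F$ be the function field of a curve over an algebraically closed field $k$ of characteristic zero, and let $W\subsetneq F$ be any valuation ring of $F$. There is a finitely generated subring of $F$ such that no algorithm decides the solvability in $F$ of polynomial equations with coefficients in this subring, with some unknowns restricted to $W$.
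\end{coro}

\begin{proof}
If $k\subset W$, then $W$ is the local ring of a closed point on the curve. Hilbert's tenth problem for such a ring is undecidable by \cite{MB}.

Otherwise, $\cO=W\cap k$ is a proper valuation ring of $k$. Choose $d$ so that the Fermat curve $x^d+y^d=1$ has genus greater than that of $F$. All its $F$-points are constant, and their first coordinates exhaust $k$. Hence $\cO$ is defined by the conditions $x\in W$ and $x^d+y^d=1$ for some $y\in F$, and Theorem~\ref{thm:main} applies.
\end{proof}

For example, this applies to $\overline{\bQ}(t)$ and $\bC_p(t)$ with any extension of the $p$-adic valuation. It also shows that a Diophantine definition in $\bC(t)$ of any nontrivial valuation ring, either of $\bC(t)$ or of $\bC$, would give a negative answer to Hilbert's tenth problem for $\bC(t)$.

\subsection{Isogeny classes}
The proof also gives a statement that does not mention function fields.

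\begin{coro}\label{coro:hecke}
Let $v$ be a $p$-adic valuation on $\overline{\bQ}$, with $v(p)=1$. There is a curve $B$ of genus two over $\bQ$ for which the following problem is undecidable. Given $n$ and a finite system of linear equations with integer coefficients in $3n$ unknowns, decide whether there exist $a^{(1)},\dots,a^{(n)}\in\overline{\bQ}^{\,3}$ such that
\begin{itemize}
\item each $C_{a^{(j)}}$ is smooth, with Jacobian isogenous to $J(B)$;
\item the numbers $v(a^{(j)}_i)$ are at least $1$ and satisfy the given equations.
\end{itemize}
\end{coro}

\begin{proof}
By Proposition~\ref{prop:tropical}, the problem asks whether $T^n$ meets a given rational affine subspace. Every rational number is a difference of first coordinates of two elements of $T$, so Proposition~\ref{prop:mult} reduces Hilbert's tenth problem over $\bQ$ to this question.
\end{proof}

\begin{rema}
The argument depends on the valuation being nonarchimedean. The principally polarized surfaces isogenous to $J(B)$ are dense in their moduli space for the complex topology, so they meet every nonempty open set. In the $p$-adic topology, the locus of curves with reduction $\Theta$ and prescribed thicknesses $\ell_i\ge1$ is also open. Proposition~\ref{prop:tropical} shows that the isogeny class meets it only when $\Delta(\ell)/3$ is a square.
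\end{rema}

\end{document}
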